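\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\newcommand{\rest}{\restriction}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\seq}[1]{{}^{\omega_1}#1}

\begin{document}

\title{Lower consistency bounds for the J\'onsson property at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

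\begin{abstract}
We prove that if $\aleph_\omega$ is J\'onsson and $2^{\aleph_n}=\aleph_{n+1}$
for all large $n$, then there is an inner model with a Woodin cardinal. The
previous lower bound was $0^\P$. We reach the same conclusion from a mutually
stationary sequence whose cofinalities tend to $\aleph_\omega$, assuming only
$2^{\aleph_1}<\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}

The least cardinal that could be J\'onsson is $\aleph_\omega$. This paper is
about how much large cardinal strength it takes for $\aleph_\omega$ to be
J\'onsson. All structures have countable signature.

\begin{definition}
\begin{enumerate}
\item A cardinal $\mu$ is \emph{J\'onsson} if every structure on $\mu$ has a
proper elementary substructure of size $\mu$.
\item $(\lambda',\lambda)\chang(\rho',\rho)$ says that every structure on
$\lambda'$ has an elementary substructure $X$ with $|X|=\rho'$ and
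$|X\cap\lambda|=\rho$.
\item \textup{(Foreman--Magidor \cite{FM01})} A sequence
$\langle S_n : m\le n<\omega\rangle$ of stationary sets $S_n\subseteq\omega_n$
is \emph{mutually stationary} if every structure on $\aleph_\omega$ has an
elementary substructure $X$ with $\sup(X\cap\omega_n)\in S_n$ for all $n\ge m$.
\end{enumerate}
\end{definition}

We begin with the known lower bounds. Koepke \cite{Koe88} showed that the
J\'onsson property at $\aleph_\omega$ yields inner models with measurable
cardinals. Adolf, Cox and Welch reached a strong cardinal from a form of the
property in which the cofinalities of the substructure are prescribed.

\begin{theorem}[Adolf--Cox--Welch \cite{ACW}]\label{thm_ACW}
Suppose $\langle S_n : m\le n<\omega\rangle$ is mutually stationary, $S_n$
concentrates on cofinality $\mu_n$, and $\liminf_n\mu_n=\aleph_\omega$. Then
$0^\P$ exists.
\end{theorem}

They expected this hypothesis to give an inner model with a Woodin cardinal,
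and listed properties of the core model that would suffice for their argument.
Adolf later removed the condition on cofinalities, with the same conclusion.

\begin{theorem}[Adolf \cite{Ado19}]\label{thm_Adolf}
If $\mu<\aleph_\mu$ is J\'onsson, then $0^\P$ exists.
\end{theorem}

Both proofs show that a linear iteration would have to truncate infinitely
often. This is no contradiction beyond $0^\P$, since an iteration tree can
truncate on one side branch after another and return to its main branch each
time.

Two results on Chang's conjecture are close to our subject. Schindler
\cite{Sch97,Sch98} obtained an inner model with a strong cardinal from
$(\aleph_{n+2},\aleph_{n+1})\chang(\aleph_{n+1},\aleph_n)$ and
$2^{\aleph_{n-1}}=\aleph_n$, where $n\ge2$. Adolf \cite{Ado21} obtained
projective determinacy from GCH and an infinitary Chang conjecture. That
conjecture prescribes the size of the substructure at infinitely many
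consecutive cardinals, which the J\'onsson property does not do.

As for upper bounds, the recent preprint \cite{Ext} obtains, from an extendible
cardinal, a model of GCH in which $\aleph_\omega$ is J\'onsson. So the
hypothesis of our main theorem is consistent relative to large cardinals.

\begin{theorem}\label{thm_Main}
Suppose $\aleph_\omega$ is J\'onsson and $2^{\aleph_n}=\aleph_{n+1}$ for all but
finitely many $n$. Then there is an inner model with a Woodin cardinal.
\end{theorem}

When the cofinalities are prescribed we need much less cardinal arithmetic. The
next theorem confirms the expectation of Adolf, Cox and Welch whenever
$2^{\aleph_1}<\aleph_\omega$.

\begin{theorem}\label{thm_MS}
Assume $2^{\aleph_1}<\aleph_\omega$. Suppose
$\langle S_n : m\le n<\omega\rangle$ is mutually stationary, $S_n$ concentrates
on cofinality $\mu_n$, and
\begin{enumerate}
\item $\mu_n\ge\omega_2$ for all but finitely many $n$;
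\item $\sup_n\mu_n=\aleph_\omega$.
\end{enumerate}
Then there is an inner model with a Woodin cardinal.
\end{theorem}

We have not been able to remove the cardinal arithmetic from either theorem, so
they do not subsume Theorems \ref{thm_ACW} and \ref{thm_Adolf}. Both follow from
a statement about substructures closed under $\omega_1$-sequences.

\begin{definition}\label{def_pair}
Regular cardinals $\lambda>\kappa$ form a \emph{closed pair} $(\lambda,\kappa)$
if $\lambda^{\aleph_1}=\lambda$, $|\gamma|^{\aleph_1}<\kappa$ for all
$\gamma<\kappa$, and for all large regular $\chi$ and all $p\in H_\chi$ there is
$X\prec H_\chi$ with
\[
p\in X,\qquad X\cap\kappa\in\kappa,\qquad |X\cap\lambda|\ge\kappa,\qquad
\seq{(X\cap\lambda)}\subseteq X .
\]
\end{definition}

\begin{theorem}\label{thm_Pair}
If there is a closed pair, then there is an inner model with a Woodin cardinal.
\end{theorem}

The proof does not count truncations. Suppose the core model $K$ exists, and let
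$H$ be the transitive collapse of a substructure given by the closed pair. The
covering machinery of \cite{MSS97} shows that a single mouse $M$ of size less
than $\kappa$ iterates past all of $K^H$. We measure a mouse $P$ by the height
$h_\kappa(P)$ of its $\kappa$-th linear iterate. By the Kunen--Martin theorem,
every mouse in a generic extension of $H$ then has value less than
$\kappa^{+L[M]}$, while some mouse in $V$ has value at least $\kappa^{+L[M]}$.
The main new step is that closure under $\omega_1$-sequences makes $H$
\emph{generically} correct. After collapsing $\kappa$ to $\omega_1$, every
$\Pi^1_2$ set is the union of analytic sets coded in the extension of $H$. As a
result, that extension has mice of every value attained in $V$, a contradiction.

Some of the ideas have antecedents. Compressing the Shoenfield tree to
$\omega_1$ goes back to Martin and Solovay \cite{MS69}, and the tree $T_0$ in
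Lemma \ref{lem_analytic} is the usual one from the theory of universally Baire
sets \cite{FMW92}. Relating mice to the second uniform indiscernible, and the
latter to $\Sigma^1_3$ correctness, is due to Hjorth, Steel and Welch
\cite{Hjo93,St96,SW98}. That $\omega_1$-sequences carry much more information
about extenders than $\omega$-sequences is an insight of Gitik, used in
\cite{Sch97} and discussed in \cite{Mit17}.

\section{Preliminaries}

\subsection{Inner model theory}

We use the premice of \cite{MS94}, and all of them are $1$-small. We write $M|\xi$
for the passive initial segment of $M$ of height $\xi$. If $E$ is on the sequence
of $M$, then $\lh(E)$ is its index and $\nu(E)$ its natural length. By
$1$-smallness,
\begin{equation}\label{eq_short}
\nu(E)<\lh(E)<i_E(\crit(E)).
\end{equation}
Iteration trees are normal and have wellfounded models. An \emph{iterate} of $M$
is the last model of a tree on $M$. A \emph{mouse} is a premouse that is iterable
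for finite stacks of set-sized trees, where each tree may be built on an initial
segment of the previous last model. A premouse is \emph{properly small} if it has
a largest cardinal and no Woodin cardinal \cite[\S6]{St96}. It has \emph{type I}
if it is active and its top extender is a normal measure.

We quote two facts about $K$. The theory in \cite{St96,MSS97,SS99} was developed
below a measurable cardinal. Jensen and Steel \cite{JS13} removed that
assumption, also from the covering argument. As is customary, we keep the
original language of weasels and thick classes.

\begin{fact}[\cite{St96,SS99,JS13}]\label{fact_K}
Assume there is no inner model with a Woodin cardinal. The following hold in $V$
and in all its set-generic extensions.
\begin{enumerate}
\item The core model is $K^V$. It has no Woodin cardinals, and its proper initial
segments are mice.
\item A tree on a properly small premouse has at most one cofinal wellfounded
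branch. So every tree on a properly small mouse follows its strategy.
\item The set of reals coding properly small mice is $\Pi^1_2$, by a fixed formula.
\item For every properly small mouse $P$ there is a successor cardinal $\xi$ of
$K$ such that $P$ embeds $\Sigma_1$-elementarily into an initial segment of an
iterate of $K|\xi$.
\end{enumerate}
\end{fact}

For the second fact, let $V_\Theta$ be $\Sigma_n$-elementary in $V$ for a large
$n$. Let $H$ be transitive and countably closed, and let $\pi:H\to V_\Theta$ be
elementary with critical point $\delta$. Put $\bar K=K^H$, and let $\xi$ be a
successor cardinal of $\bar K$. Let $W\in\ran(\pi)$ be a very soundness witness
for an initial segment of $K$ of height greater than $\pi(\xi)$ and $|H|$. Thus
$W$ is a thick weasel that agrees with $K$ on this segment and has the hull and
definability properties there. Put $\bar W=\pi^{-1}(W)$.

\begin{fact}[Mitchell--Schimmerling--Steel \cite{MSS97}]\label{fact_cover}
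Assume there is no inner model with a Woodin cardinal.
\begin{enumerate}
\item In the coiteration of $W$ with $\bar W$, no extender of length at most $\xi$
is used on the side of $\bar W$.
\end{enumerate}
Let $\T$ be the tree on $W$, cut off at the first model that agrees with $\bar K$
through $\xi$. Write $M_\eta$, $E_\eta$, $i_{\zeta,\eta}$ for its models,
extenders and embeddings.
\begin{enumerate}
\item[(2)] Let $\mu\ge\delta$ be a cardinal of $\bar K$ with $\mu^{+\bar K}<\xi$.
Suppose that $[0,\eta]_\T$ does not drop, that $\nu(E_\zeta)\le\mu$ for all
$\zeta<\eta$, and that $M_\eta|\mu^{+M_\eta}=\bar K|\mu^{+\bar K}$. Let $S$ be
the ultrapower of $M_\eta$ by the extender of length $\pi(\mu)$ derived from
$\pi$. Then the phalanx $(W,S,\pi(\mu))$ is iterable.
\end{enumerate}
\end{fact}

These are the statements $(1)_\alpha$ and $(2)_\alpha$ of the main induction in
\cite{MSS97}. We need the second only when the model to be lifted is a weasel, so
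no protomice appear.

\subsection{Facts about linear iterates}

Let $P$ have type I. We say that $P$ is \emph{linearly iterable} if all its
iterated $\Sigma_0$-ultrapowers $P_\theta$ by the top measure are wellfounded.
Mice of type I are linearly iterable, and so is any type I premouse that embeds
$\Sigma_1$-elementarily into one. For such $P$ and a regular $\kappa>|P|$, let
\[
h_\kappa(P)=P_\kappa\cap\mathrm{Ord}.
\]
This ordinal depends only on $P$ and $\kappa$, not on the ambient model.

\begin{lemma}\label{lem_lower}
Let $P$ be linearly iterable with top critical point $\mu$, let $\kappa>|P|$ be
regular, and let $M\in P|\mu$ be a premouse. Then
$h_\kappa(P)\ge\kappa^{+L[M]}$.
\end{lemma}

\begin{proof}
The top critical point of $P_\kappa$ is $\kappa$, so every later $P_\theta$ has
the same subsets of $\kappa$ as $P_\kappa$. Every element of $L[M]$ lies in
$P_\theta$ for all large $\theta$. Hence $P_\kappa$ contains all wellorders of
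$\kappa$ that lie in $L[M]$, and therefore their order types.
\end{proof}

\begin{lemma}\label{lem_KM}
Let $z$ be a real, and let $\mathcal S$ be a $\Sigma^1_2(z)$ set of reals coding
linearly iterable premice. Then $h_{\omega_1}(P)<\omega_1^{+L[z]}$ for every $P$
with a code in $\mathcal S$. Here $\omega_1^{+L[z]}$ is the successor in $L[z]$ of
the true $\omega_1$.
\end{lemma}

\begin{proof}
Let $y\in\mathcal S$ code $P$. Let $i:P\to P_{\omega_1}$ be the iteration map and
$\langle\mu_\xi:\xi<\omega_1\rangle$ its critical sequence. Every ordinal of
$P_{\omega_1}$ has the form $i(f)(\mu_{\xi_1},\dots,\mu_{\xi_n})$ with $f\in P$
and $\xi_1<\dots<\xi_n<\omega_1$. Code it by $(y,f,w_1,\dots,w_n)$, where $w_j$ is
a real coding $\xi_j$. Put one such tuple below another if they have the same $y$
and the first codes a smaller ordinal.

Which of two such ordinals is smaller is first order over $P$, given the relative
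order of the indices. So this relation is $\Sigma^1_2(z)$. It is wellfounded, and
its rank is at least $h_{\omega_1}(P)$. By Shoenfield's theorem it is the
projection of a tree on $\omega_1$ that lies in $L[z]$. The proof of the
Kunen--Martin theorem \cite[2G.2]{Mos} bounds its rank by that of a wellfounded
tree which lies in $L[z]$ and has size $\omega_1$ there.
\end{proof}

\subsection{Facts about substructures}

Throughout, $\chi$ is a large regular cardinal. We pass between substructures of
a cardinal and substructures of $H_\chi$ by the usual Skolem function argument.

\begin{lemma}\label{lem_stepup}
Let $X\prec H_\chi$ and let $\tau\in X$ be an uncountable cardinal. If
$\seq{(X\cap\tau)}\subseteq X$ and $\cof(\sup(X\cap\tau^+))>\omega_1$, then
$\seq{(X\cap\tau^+)}\subseteq X$.
\end{lemma}

\begin{proof}
An $\omega_1$-sequence from $X\cap\tau^+$ is bounded by some $\beta\in X$ with
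$\tau\le\beta<\tau^+$. Transfer it to $X\cap\tau$ by a bijection
$\beta\to\tau$ in $X$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem_jump}
If $\aleph_\omega$ is J\'onsson, then for every $k$ there are $n\ge l\ge k$ with
$(\aleph_{n+2},\aleph_{n+1})\chang(\aleph_{l+1},\aleph_l)$.
\end{lemma}

\begin{proof}
Otherwise fix a counterexample for each pair $n\ge l\ge k$. Take $X\prec H_\chi$
containing them all, with $|X\cap\aleph_\omega|=\aleph_\omega$ and
$\aleph_\omega\not\subseteq X$. Let $|X\cap\omega_m|=\aleph_{s(m)}$. Then $s$ is
nondecreasing and unbounded, and $s(m+1)\le s(m)+1$. If $s(m)=m$, then $s(j)=j$
for all $j\le m$, and by induction $\omega_m\subseteq X$. So $s(m)<m$ for all
large $m$. Choose $m$ with $k\le s(m)<m$ and $s(m+1)=s(m)+1$. Then
$X\cap\omega_{m+1}$ refutes the counterexample for $n=m-1$ and $l=s(m)$.
\end{proof}

The following lemma is the only place where an instance of GCH is used. The
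counting argument at its end is of a kind due to Shelah; compare \cite{FM95}.

\begin{lemma}\label{lem_close}
Let $\rho=\aleph_l$ and $\tau=\aleph_n$ with $l\le n<\omega$. Suppose that
$2^{\aleph_1}\le\rho$, that $2^\tau=\tau^+$, and that
$(\tau^{++},\tau^+)\chang(\rho^+,\rho)$. Then $(\tau^{++},\rho^+)$ is a closed
pair.
\end{lemma}

\begin{proof}
Note that $\rho\ge\omega_2$. By Hausdorff's formula,
$\aleph_j^{\aleph_1}=\aleph_j$ for $l\le j<\omega$. This gives the arithmetic part
of Definition \ref{def_pair}.

Given $p$, take $X_0\prec H_\chi$ with $p\in X_0$,
$|X_0\cap\tau^{++}|=\rho^+$ and $|X_0\cap\tau^+|=\rho$. Define $X_i$ for
$i\le\omega_2$ by taking unions at limits and setting
\[
X_{i+1}=\bigl\{f(s): f\in X_0,\ \operatorname{dom}(f)=\seq{\tau},\
s\in\seq{(\rho\cup(X_i\cap\tau))}\bigr\}.
\]
Finitely many sequences $s$ can be merged into one, so this is an increasing chain
of elementary substructures of $H_\chi$. Let $X=X_{\omega_2}$. Then
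$\rho\subseteq X$ and $\seq{(X\cap\tau)}\subseteq X$.

By induction, $|X_i\cap\tau^+|=\rho$. Indeed, there are
$(\tau^+)^\tau=\tau^+$ functions from $\seq{\tau}$ to $\tau^+$, so only $\rho$ of
them lie in $X_0$. Every element of $X_{i+1}\cap\tau^+$ is the value of one of
these at one of $\rho^{\aleph_1}=\rho$ sequences. It follows that
$X\cap\rho^+\in\rho^+$. It also follows that every proper initial segment of
$X\cap\tau^{++}$ has size at most $\rho$, so $\otp(X\cap\tau^{++})=\rho^+$.

We claim that $\sup(X\cap\tau^+)$ has cofinality greater than $\omega_1$.
Otherwise let $C\subseteq X\cap\tau^+$ be cofinal with $|C|\le\aleph_1$. A set
$A\in X\cap\mathcal P(\tau^+)$ is determined among such sets by
$\langle A\cap\zeta:\zeta\in C\rangle$. The entries of this sequence lie in
$X\cap H_{\tau^+}$, which has size $\rho$ because $|H_{\tau^+}|=\tau^+$. So $X$
contains at most $\rho^{\aleph_1}=\rho$ subsets of $\tau^+$. This contradicts
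$|X\cap\tau^{++}|=\rho^+$.

Two applications of Lemma \ref{lem_stepup} now give
$\seq{(X\cap\tau^{++})}\subseteq X$.
\end{proof}

\begin{lemma}\label{lem_good}
Let $(\lambda,\kappa)$ be a closed pair, let $\Theta>\lambda$ have cofinality
greater than $\omega_1$, and let $p\in V_\Theta$. Then there are a transitive $H$
and an elementary $\pi:H\to V_\Theta$ such that
\[
p,\lambda\in\ran(\pi),\qquad |H|\le\lambda,\qquad \seq{H}\subseteq H,\qquad
\kappa\in H,\qquad \pi(\crit(\pi))=\kappa .
\]
\end{lemma}

\begin{proof}
Take $N\prec V_\Theta$ of size $\lambda$ with
$\lambda\cup\{\lambda,p\}\subseteq N$ and $\seq{N}\subseteq N$, and a bijection
$e:\lambda\to N$. Take $X$ as in Definition \ref{def_pair} with
$N,e,p,\kappa,\lambda\in X$. Then $X\cap N=e[X\cap\lambda]$ is elementary in
$V_\Theta$ and closed under $\omega_1$-sequences. Let $\pi$ invert its transitive
collapse. Then $\crit(\pi)=X\cap\kappa$ is sent to $\kappa$, and
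$\pi^{-1}(\lambda)=\otp(X\cap\lambda)\ge\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm_Main}}

Under the hypothesis of Theorem \ref{thm_Main}, choose $k\ge2$ such that
$2^{\aleph_n}=\aleph_{n+1}$ for all $n\ge k-1$. Then $2^{\aleph_1}\le\aleph_k$, and
Lemmas \ref{lem_jump} and \ref{lem_close} give a closed pair. So it suffices to
prove Theorem \ref{thm_Pair}.

Fix a closed pair $(\lambda,\kappa)$, and assume towards a contradiction that
there is no inner model with a Woodin cardinal. Fix $\Theta>\lambda$ of cofinality
greater than $\omega_1$ such that $V_\Theta$ is $\Sigma_n$-elementary in $V$, for
$n$ so large that Fact \ref{fact_K} and the fragment of ZFC we use hold in
$V_\Theta$. Call $\pi:H\to V_\Theta$ \emph{good} if it is as in Lemma
\ref{lem_good}.

\begin{lemma}\label{lem_sharps}
Every bounded $a\subseteq\kappa$ has a sharp.
\end{lemma}

\begin{proof}
Take a good $\pi$ with $a\in\ran(\pi)$. Then $\sup(a)<\crit(\pi)<\kappa$, and $\pi$
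restricts to an elementary map from $L_\kappa[a]$ to $L_{\pi(\kappa)}[a]$. Since
$\kappa$ is a cardinal, $a^\#$ exists by Kunen's theorem \cite[\S21]{Kan}.
\end{proof}

\subsection{A small mouse that iterates past the collapsed core model}

Fix a good $\pi:H\to V_\Theta$, and put $\delta=\crit(\pi)$ and $\bar K=K^H$. For a
successor cardinal $\xi>\kappa$ of $\bar K$, we use the notation of Fact
\ref{fact_cover}.

\begin{lemma}\label{lem_weasel}
Let $\mu$ and $\eta$ be as in Fact \ref{fact_cover}(2). Then $i_{0,\eta}$ has a
critical point $\alpha\le\delta$, and $i_{0,\eta}(\alpha)>\mu$.
\end{lemma}

\begin{proof}
Let $i=i_{0,\eta}$, and let $k:M_\eta\to S$ be the ultrapower map. Then $k$ agrees
with $\pi$ on $\mu+1$, and $S|\pi(\mu)=W|\pi(\mu)$. Let $\alpha\le\delta$ be the
critical point of $k\circ i$. It suffices to show $i(\alpha)>\mu$. Suppose instead
that $i(\alpha)\le\mu$, so that $k(i(\alpha))\le\pi(\mu)$.

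Compare $(W,S,\pi(\mu))$ with $W$. Both $W$ and $S$ are thick, and $W$ has the hull
and definability properties below $\pi(\xi)$. By the standard argument
\cite[\S\S4--6]{St96}, the comparison ends in a common weasel $Z$, neither main
branch drops, and the main branch on the phalanx side lies above $S$. This gives
iteration maps $j:S\to Z$ and $l:W\to Z$ with $j\rest\pi(\mu)$ the identity. By the
definability property, $l$ and $j\circ k\circ i$ agree on $W|\pi(\xi)$. In
particular $\crit(l)=\alpha$.

Let $F$ be the first extender used on the branch of $l$. Since $\pi(\mu)$ is a
cardinal of $W$ and of $S$, and they agree below it, $\nu(F)\ge\pi(\mu)$. For every
$f:\alpha\to\alpha$ in $W$ we have
\[
l(f)(\alpha)=k(i(f))(\alpha)<k(i(\alpha))\le\pi(\mu).
\]
The remaining extenders on the branch have critical points at least $\nu(F)$, so
also $i_F(f)(\alpha)<k(i(\alpha))$. By the initial segment condition, the
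restrictions of $F$ to ordinals below $k(i(\alpha))$ belong to $W$. They witness
that $\alpha$ is a Shelah cardinal in $W$. So $K$ has a Woodin cardinal, a
contradiction.
\end{proof}

\begin{lemma}\label{lem_small}
There is a properly small initial segment $M$ of $K$, of height less than $\kappa$,
such that for every successor cardinal $\xi$ of $\bar K$, the premouse $\bar K|\xi$
is an initial segment of an iterate of $M$.
\end{lemma}

\begin{proof}
It is enough to consider $\xi>\kappa$. Write $\delta^{+K}$ for the least cardinal of
$K$ above $\delta$, so that $\delta^{+K}\le\kappa$.

Suppose that $\T$ is trivial or that $\lh(E_0)>\delta^{+K}$. Then $\delta^{+K}$ is a
cardinal of the last model of $\T$, and hence
$W|\delta^{+W}=\bar K|\delta^{+\bar K}$. So Lemma \ref{lem_weasel} applies with
$\eta=0$ and $\mu=\delta$, which is absurd. Since $K|\delta=\bar K|\delta$, we
conclude that $\gamma_0=\lh(E_0)$ satisfies
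\[
\delta\le\gamma_0<\delta^{+K}.
\]
This ordinal is the least disagreement between $K$ and $\bar K$, so it does not
depend on $\xi$. Choose $\theta$ with $\gamma_0<\theta<\delta^{+K}$ and
$K|\theta\prec K|\delta^{+K}$, and let $M=K|\theta$. Then $M$ is properly small and
$\theta<\kappa$.

\begin{claim}\label{clm_bound}
Suppose $\eta>0$ and $[0,\eta]_\T$ does not drop. Let $\alpha=\crit(i_{0,\eta})$ and
$\mu=i_{0,\eta}(\alpha)$. Then $\alpha^{+W}\le\delta$. Moreover,
$\lh(E_\eta)<\mu^{+M_\eta}$ if $E_\eta$ is defined, and $\xi\le\mu^{+M_\eta}$ if
$M_\eta$ is the last model.
\end{claim}

\begin{proof}
The first extender on $[0,\eta]_\T$ is applied to $W$ without dropping. So
$\alpha<\nu(E_0)$, and all subsets of $\alpha$ in $W$ lie in $W|\gamma_0$. Hence
$\alpha^{+W}\le\gamma_0<\delta^{+W}$, which gives $\alpha^{+W}\le\delta$. By
\eqref{eq_short} we also have $\mu>\gamma_0\ge\delta$.

We prove the rest by induction on $\eta$. Let $\zeta+1\in(0,\eta]_\T$ have
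$\T$-predecessor $\beta$. We check that
$\crit(E_\zeta)\le i_{0,\beta}(\alpha)$. This is clear if $\beta=0$. If $\beta>0$,
then $\crit(E_\zeta)$ is a cardinal of $M_\beta$ below $\lh(E_\beta)$, and
$\lh(E_\beta)<i_{0,\beta}(\alpha)^{+M_\beta}$ by induction. Consequently
\[
\nu(E_\zeta)<i_{\beta,\zeta+1}(\crit(E_\zeta))\le i_{0,\zeta+1}(\alpha)\le\mu .
\]
The ordinals $\nu(E_\zeta)$ increase with $\zeta$, so $\nu(E_\zeta)\le\mu$ for all
$\zeta<\eta$.

Now suppose the claim fails at $\eta$. No extender is indexed at a cardinal, so
either $\lh(E_\eta)>\mu^{+M_\eta}$, or $M_\eta$ is the last model and
$\xi>\mu^{+M_\eta}$. In both cases $M_\eta|\mu^{+M_\eta}=\bar K|\mu^{+\bar K}$ and
$\mu^{+\bar K}<\xi$. Lemma \ref{lem_weasel} then gives $i_{0,\eta}(\alpha)>\mu$,
contrary to the definition of $\mu$.
\end{proof}

It follows that $\T$ can be read as a tree on $M$, with the same extenders and the
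same tree order. We verify this by induction along $\T$.

The extender $E_0$ is on the sequence of $M$. If an extender is applied to a proper
initial segment of $W$, that segment is the least one of height at least $\gamma_0$
projecting to the critical point or below. By elementarity it is an initial segment
of $M$, and the two trees drop at the same stages.

Next suppose $[0,\eta]_\T$ does not drop, and let $\alpha$ and $\mu$ be as in the
claim. Then $W|\alpha^{+W}$ is an initial segment of $M$. All critical points on the
branch are at most the current image of $\alpha$, so the $\eta$-th model of the tree
on $M$ agrees with $M_\eta$ through $\mu^{+M_\eta}$, which is a cardinal of both. By
the claim, this common part contains $E_\eta$, and so it contains any initial
segment to which $\T$ drops from $M_\eta$. If $M_\eta$ is the last model, the common
part extends $\bar K|\xi$.

On dropping branches the two trees have the same models. So in every case the last
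model of the tree on $M$ extends $\bar K|\xi$.
\end{proof}

Applying Lemma \ref{lem_small} to a second embedding gives a mouse with a measure
above $M$.

\begin{lemma}\label{lem_P}
Let $M$ be an initial segment of $K$ of height less than $\kappa$. Then there is a
properly small mouse $P$ of type I with $|P|<\kappa$ and
$h_\kappa(P)\ge\kappa^{+L[M]}$. It remains a mouse in all set-generic extensions.
\end{lemma}

\begin{proof}
Take a good $\pi':H'\to V_\Theta$ with $M\in\ran(\pi')$, and let
$\delta'=\crit(\pi')$. Then $M\in K|\delta'=K^{H'}|\delta'$. By Lemma
\ref{lem_small} there is a tree $\T'$, on an initial segment of $K$ of size less
than $\kappa$, whose last model extends $K^{H'}|\xi$ for some $\xi>\kappa$.

The models of $\T'$ with index below $\kappa$ have size less than $\kappa$. So $\T'$
has length greater than $\kappa$, and the critical points used along
$[0,\kappa)_{\T'}$ are unbounded in $\kappa$. Pick $\zeta<\kappa$ such that the
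extender used at stage $\zeta$ has critical point $\mu>\delta'$. By the initial
segment condition, its normal measure is on the sequence of the $\zeta$-th model.
Let $P$ be the initial segment of that model which has this measure on top.

Then $P$ has type I and $|P|<\kappa$. It agrees with $K^{H'}$ through
$\mu^{+P}=\mu^{+K^{H'}}$. Hence $P$ is properly small and $M\in P|\mu$. It is a mouse
in every generic extension by Fact \ref{fact_K}(1) and (2). Lemma \ref{lem_lower}
gives the inequality.
\end{proof}

\subsection{Generic correctness of the collapsed model}

We keep the good embedding $\pi:H\to V_\Theta$. Let $G$ be generic over $V$ for
$\Col(\omega,{<}\kappa)$. Then $G$ is generic over $H$, and $\kappa$ is $\omega_1$ in
both $H[G]$ and $V[G]$. Every real of $V[G]$ lies in a small generic extension of
some $L[a]$ with $a$ bounded in $\kappa$, so it has a sharp by Lemma
\ref{lem_sharps}. The next lemma does not use $K$.

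\begin{lemma}\label{lem_analytic}
Let $\varphi$ be a $\Pi^1_2$ formula without parameters, and let $z\in V[G]$ be a
real with $V[G]\models\varphi(z)$. Then there are $\theta<\kappa$ and a tree
$T\in H$ on $\omega\times\theta$ such that, in $V[G]$,
\[
z\in p[T]\subseteq\{y:\varphi(y)\}.
\]
\end{lemma}

\begin{proof}
In this proof $\omega_1$ means $\omega_1^V$.

\emph{Step 1.} We find a tree $T_0\in V$ of size less than $\kappa$ such that
$z\in p[T_0]$ in $V[G]$, and every $y\in p[T_0]$ in $V$ satisfies $\varphi$.

Choose $\rho<\kappa$ and a name $\dot z$ for $z$ in
$\mathbb P=\Col(\omega,{<}\rho)$. By Shoenfield absoluteness, some
$q\in G\cap\mathbb P$ forces $\varphi(\dot z)$. Let $a$ be a bounded subset of
$\kappa$ coding $(\mathbb P,\dot z,q)$. By Shoenfield absoluteness again, $q$ forces
$\varphi(\dot z)$ over $L[a]$. Regard $a^\#$ as an active mouse over $a$; it has size
less than $\kappa$.

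Let $T_0$ be the tree of attempts to build a real $y$, a countable $Y\prec a^\#$
containing $a,\mathbb P,\dot z,q$, and a filter $g\subseteq\mathbb P\cap Y$ that
contains $q$, meets every dense set in $Y$, and interprets $\dot z$ as $y$. In
$V[G]$, the choice $Y=a^\#$ and $g=G\cap\mathbb P$ shows $z\in p[T_0]$.

If $(y,Y,g)$ comes from a branch in $V$, then $Y$ collapses to $\bar a^\#$ for some
$\bar a$. The collapse $\bar g$ of $g$ is generic over $L[\bar a]$, and
$L[\bar a][\bar g]\models\varphi(y)$. So $\varphi(y)$ holds.

\emph{Step 2.} We replace $T_0$ by a tree in $H$. Let $S\in L$ be the Shoenfield tree
for $\neg\varphi$ on $\omega\times\omega_1$, and put $S_s=\{t:(s,t)\in S\}$. By Step
1, the tree
\[
U=\{(s,u,t):(s,u)\in T_0\text{ and }(s,t)\in S\}
\]
is wellfounded. It has size less than $\kappa$, so its rank function $r$ takes values
in some infinite $R<\kappa$.

Let $T$ consist of all pairs $(s,\langle f_1,\dots,f_n\rangle)$ with $s\in\omega^n$
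such that
\begin{enumerate}
\item $f_k:S_{s\rest k}\to R$ for $1\le k\le n$;
\item $f_{k+1}(t)<f_k(t\rest k)$ whenever $1\le k<n$ and $t\in S_{s\rest(k+1)}$.
\end{enumerate}
Each $f_k$ is a set of at most $\aleph_1$ elements of $H$, so it belongs to $H$.
Hence $H$ computes $T$ correctly, and $T\in H$. Also
$|T|\le|R|^{\aleph_1}<\kappa$. So within $H$ we may identify $T$ with a tree on
$\omega\times\theta$ for some $\theta<\kappa$.

For $(s,u)\in T_0$ of length $n$ and $1\le k\le n$, put
$f_k(t)=r(s\rest k,u\rest k,t)$. The map
$(s,u)\mapsto(s,\langle f_1,\dots,f_n\rangle)$ sends $T_0$ into $T$ and preserves
lengths and extensions. Hence $z\in p[T]$ in $V[G]$.

\emph{Step 3.} If $(y,\langle f_k:k\ge1\rangle)$ is a branch of $T$ in $V$, then
$t\mapsto f_{|t|}(t)$ witnesses that $\bigcup_nS_{y\rest n}$ is wellfounded. So
$\varphi(y)$ holds. Let $S^\kappa$ be the Shoenfield tree for $\neg\varphi$ on
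$\omega\times\kappa$. We have shown that $p[T]\cap p[S^\kappa]=\emptyset$ in $V$.
This says that a certain tree is wellfounded, so it remains true in $V[G]$. There
$p[S^\kappa]=\{y:\neg\varphi(y)\}$.
\end{proof}

\begin{corollary}\label{cor_correct}
Let $\varphi$ be a $\Pi^1_2$ formula without parameters. The following hold in
$V[G]$.
\begin{enumerate}
\item Every real satisfying $\varphi$ belongs to a $\Sigma^1_1(x)$ set of reals
satisfying $\varphi$, for some real $x\in H[G]$.
\item If $x\in H[G]$ is a real and $\exists y\,\varphi(x,y)$, then there is
$y\in H[G]$ with $\varphi(x,y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), the tree $T$ of Lemma \ref{lem_analytic} is countable in $H[G]$; let $x$
code it. For (2), apply the lemma to a pair $(x,y)$ satisfying $\varphi$. The tree of
attempts to find $y'$ with $(x,y')\in p[T]$ lies in $H[G]$ and is illfounded. So it
has a branch in $H[G]$.
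\end{proof}

We now pull mice down to $H[G]$, keeping their value.

\begin{lemma}\label{lem_pull}
Let $P\in V[G]$ be a countable properly small mouse of type I. Then there is a
countable $P'\in H[G]$ which is a properly small mouse of type I in $H[G]$ and in
$V[G]$, and which satisfies $h_\kappa(P')=h_\kappa(P)$.
\end{lemma}

\begin{proof}
Work in $V[G]$. Let $\mathcal G$ be the set of codes of properly small mice of type
I. It is $\Pi^1_2$ by Fact \ref{fact_K}(3). Put $\gamma=h_\kappa(P)$.

By Corollary \ref{cor_correct}(1), a code of $P$ lies in a $\Sigma^1_1(x_0)$ subset of
$\mathcal G$ for some $x_0\in H[G]$. By Lemma \ref{lem_KM},
\[
\gamma<\kappa^{+L[x_0]}.
\]
Since $x_0^\#$ exists, $\gamma$ is definable in $L[x_0]$ from $x_0$, finitely many
ordinals below $\kappa$, $\kappa$ itself, and finitely many indiscernibles above
$\kappa$. As $\gamma$ is below the next indiscernible after $\kappa$, we may take the
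latter to be any cardinals $c_1<\dots<c_k$ above $\kappa$.

The ordinals below $\kappa$ are countable in $H[G]$. Let $x\in H[G]$ code them
together with $x_0$. Then there is a formula $\psi$ such that, for every real $y$,
$\gamma$ is the unique ordinal with
\[
L[x,y]\models\psi(\gamma,x,\kappa,c_1,\dots,c_k).
\]

Let $\varphi(x,y,w)$ say that $y\in\mathcal G$, that $w=(x,y)^\#$, and that $w$
contains the formula
\begin{quote}
the height $\gamma'$ of the $v_0$-th linear iterate of the premouse coded by $y$
satisfies $\psi(\gamma',x,v_0,v_1,\dots,v_k)$.
\end{quote}
This is $\Pi^1_2$. The ordinals $\kappa,c_1,\dots,c_k$ are indiscernibles for every
$L[x,y]$. So for $y\in\mathcal G$, the statement $\varphi(x,y,(x,y)^\#)$ holds exactly
when the premouse coded by $y$ has value $\gamma$.

A code of $P$ and its sharp with $x$ therefore witness
$\exists y\,\exists w\,\varphi(x,y,w)$. By Corollary \ref{cor_correct}(2), there are
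witnesses $y,w\in H[G]$. Let $P'$ be the premouse coded by $y$. Then
$h_\kappa(P')=\gamma$. The statement $y\in\mathcal G$ is $\Pi^1_2$, so it also holds in
$H[G]$. As Fact \ref{fact_K}(3) holds in $H$, the premouse $P'$ is a mouse in $H[G]$.
\end{proof}

\subsection{The contradiction}

Let $M$ be given by Lemma \ref{lem_small} for $\pi$. Let $P$ be given by Lemma
\ref{lem_P} for $M$, and let $P'\in H[G]$ be given by Lemma \ref{lem_pull} for $P$.
Thus
\begin{equation}\label{eq_large}
h_\kappa(P')=h_\kappa(P)\ge\kappa^{+L[M]}.
\end{equation}

Work in $V[G]$. Choose a real $z$ coding $M$ with
$z\in L[M][G\cap\Col(\omega,{<}\rho)]$ for some $\rho<\kappa$. Then
$\kappa^{+L[z]}=\kappa^{+L[M]}$. Let $\mathcal S$ be the set of codes of countable
premice $Q$ of type I for which there are
\begin{itemize}
\item a tree $\T$ on $M$ with a last model;
\item a tree $\U$ with a last model, on a properly small initial segment of the last
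model of $\T$;
\item a $\Sigma_1$-elementary embedding of $Q$ into an initial segment of the last
model of $\U$.
\end{itemize}
If such objects exist, then countable ones exist, by taking an elementary hull. So
$\mathcal S$ is $\Sigma_1$ over the hereditarily countable sets in the parameter $M$,
that is, $\Sigma^1_2(z)$. By Fact \ref{fact_K}(1) and (2), any such stack $(\T,\U)$
follows the strategy of $M$. Hence every premouse with a code in $\mathcal S$ is
linearly iterable.

Finally, $P'$ has a code in $\mathcal S$. Indeed, Fact \ref{fact_K}(4) holds in $H$ for
the extension $H[G]$. So $P'$ embeds into an initial segment of an iterate of
$\bar K|\xi$, for some successor cardinal $\xi$ of $\bar K$. The premouse $\bar K|\xi$
is properly small, and by Lemma \ref{lem_small} it is an initial segment of an iterate
of $M$.

Lemma \ref{lem_KM} now gives
\[
h_\kappa(P')<\kappa^{+L[z]}=\kappa^{+L[M]},
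\]
contradicting \eqref{eq_large}. This proves Theorem \ref{thm_Pair}, and with it Theorem
\ref{thm_Main}. \qed

\section{Stronger Hypotheses}

We turn to Theorem \ref{thm_MS}. Here the substructures come with large cofinalities,
so the closing-off in Lemma \ref{lem_close} is not needed.

\begin{proof}[Proof of Theorem \ref{thm_MS}]
Choose $k\ge m$ such that $2^{\aleph_1}\le\aleph_k$ and $\mu_n\ge\omega_2$ for all
$n>k$. Choose $N$ with $\mu_N>\aleph_k$. Since $\mu_N<\omega_N$, we have $N>k+1$. By
Theorem \ref{thm_Pair} it suffices to show that $(\aleph_N,\aleph_{k+1})$ is a closed
pair. The arithmetic conditions follow from Hausdorff's formula.

Given $p\in H_\chi$, take $X_0\prec H_\chi$ with $p\in X_0$ and
$\sup(X_0\cap\omega_n)\in S_n$ for all $n\ge m$. Let
\[
X=\{f(\beta): f\in X_0,\ \operatorname{dom}(f)=\omega_k,\ \beta<\omega_k\}.
\]
Then $X_0\cup\omega_k\subseteq X\prec H_\chi$. For $n>k$, the range of any
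$f:\omega_k\to\omega_n$ in $X_0$ is bounded by an ordinal of $X_0\cap\omega_n$. So
$\sup(X\cap\omega_n)=\sup(X_0\cap\omega_n)\in S_n$ for all $n>k$.

In particular $X\cap\omega_{k+1}\in\omega_{k+1}$ and
$|X\cap\omega_N|\ge\mu_N\ge\aleph_{k+1}$. Since $\aleph_k^{\aleph_1}=\aleph_k$ and
$\omega_k\subseteq X$, we have $\seq{\omega_k}\subseteq X$. Applying Lemma
\ref{lem_stepup} to $\omega_k,\dots,\omega_{N-1}$ in turn gives
$\seq{(X\cap\omega_N)}\subseteq X$.
\end{proof}

The proof uses only the finitely many sets $S_{k+1},\dots,S_N$. Note also that
condition (2) of Theorem \ref{thm_MS} makes $\aleph_\omega$ J\'onsson. So under the
cardinal arithmetic of Theorem \ref{thm_Main}, condition (1) can be dropped.

\section{Open Problems}

\begin{question}
Does ZFC alone prove that if $\aleph_\omega$ is J\'onsson, then there is an inner model
with a Woodin cardinal? Does it suffice that $\aleph_\omega$ is a strong limit?
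\end{question}

Without GCH, adding a single ordinal to the substructure in Lemma \ref{lem_close} may
increase the size of its intersection with $\tau^+$.

\begin{question}
Does the hypothesis of Theorem \ref{thm_Main} imply $\mathrm{AD}^{L(\mathbb R)}$?
\end{question}

Our argument stops at one Woodin cardinal because it needs the set $\mathcal S$ to be
$\Sigma^1_2$.

\begin{question}
Assume GCH. Does every J\'onsson cardinal $\mu<\aleph_\mu$ give an inner model with a
Woodin cardinal?
\end{question}

\begin{question}
Is the hypothesis of Theorem \ref{thm_Main} consistent relative to a supercompact
cardinal?
\end{question}

\end{document}
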